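\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\id{\operatorname{id}}
\def\Frac{\operatorname{Frac}}
\def\spec{\operatorname{Spec}}
\def\red{\operatorname{red}}
\def\Div{\operatorname{Div}}

\begin{document}

\title{Invariant hypersurfaces and formal primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Bell, Moosa and Topaz: in characteristic zero, if two dominant rational maps from an irreducible, possibly nonreduced, algebraic scheme to a variety pull back infinitely many hypersurfaces in the same way, then they pull back some nonconstant rational function in the same way.
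The proof compares formal primitives of closed logarithmic forms and handles all the nilpotents in one step.
It uses no arithmetic, no model theory, and no previously known case of the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $K$ be an algebraically closed field of characteristic zero.
Our purpose is to give a simpler proof of the following result, which is~\cite[Theorem~1.1]{bmt}.

\begin{theorem}[Bell-Moosa-Topaz]
\label{main}
Let $\phi_1,\phi_2:Z\to X$ be rational maps over $K$ from an irreducible algebraic scheme to an algebraic variety, both dominant on $Z_{\red}$.
Consider the following conditions.
\begin{itemize}
\item[(1)]
For some nonempty open $V\subseteq Z$ and $U\subseteq X$, the maps restrict to dominant morphisms $\phi_1^V,\phi_2^V:V\to U$, and
$$(\phi_1^V)^{-1}(H)=(\phi_2^V)^{-1}(H)$$
for infinitely many hypersurfaces $H$ on $U$.
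\item[(2)]
Some $g\in K(X)\setminus K$ satisfies $g\phi_1=g\phi_2$.
\item[(3)]
The equality $\phi_1^*H=\phi_2^*H$ holds for infinitely many hypersurfaces $H$ on $X$.
\end{itemize}
Then~(1) is equivalent to~(2), and for reduced $Z$ all three are equivalent.
\end{theorem}

\noindent
The terminology is that of~\cite{bmt}.
Algebraic schemes are separated and of finite type, varieties are moreover integral, and hypersurfaces are closed subsets of pure codimension one, taken with their reduced structure.
Inverse images $\phi^{-1}(H)$ are scheme-theoretic.
The {\em proper transform} $\phi^*H$ is obtained from the closure of the set-theoretic inverse image by keeping only the components that dominate a component of $H$.
The equality in~(2) is one of rational maps, so it is to hold on some nonempty open subscheme of $Z$.

Two earlier theorems are special cases.
For a derivation $\delta$ of an affine domain $R$, take $X=\spec R$ and $Z=\spec R[\epsilon]/(\epsilon^2)$, with the maps given by $r\mapsto r+\delta(r)\epsilon$ and $r\mapsto r$.
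One obtains the theorem of Jouanolou~\cite{jouanolou} and Hrushovski~\cite{hrushovski} that a vector field tangent to infinitely many hypersurfaces has a rational first integral.
Taking instead $Z=X$ and $\phi_2=\id$ gives the algebraic case of Cantat's theorem~\cite{cantat} on totally invariant hypersurfaces; see also~\cite{brs}.

The only earlier proof of Theorem~\ref{main} that we know is the original one.
It descends to a finitely generated field, where a Mordell-Weil type theorem makes the hypersurfaces principal, and settles the reduced case using finite generation of unit groups.
It then performs a noetherian induction on the nilradical.
In the inductive step a derivation is built by primary decomposition and extended with the help of differentially closed fields and a theorem of Kolchin.
The step is completed by~\cite[Proposition~6.10]{bllsm}, itself a strong form of the Jouanolou-Hrushovski theorem.
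Bella\"iche's later treatment of correspondences on curves~\cite{bellaiche} also rests on the Mordell-Weil-N\'eron theorem.

None of these steps is needed here.
We return to the method of Jouanolou, as simplified by Ghys~\cite{ghys} and adapted to dynamics by Cantat; there is an exposition in~\cite[\S2]{freitag-moosa}.
The hypersurfaces yield an infinite-dimensional space of closed logarithmic forms, a subspace of finite codimension consists of invariant forms, and the coefficients of a linear relation among invariant forms are invariant functions.
This plan and Lemma~\ref{logforms} are due to those authors, and for reduced $Z$ our argument is a variant of theirs.

What we add is a notion of invariance that makes the plan work for every $Z$: we ask that the {\em formal primitives} of a form have the same pullback under the two maps.
By Taylor's formula, the nilpotent part of the pullback of a primitive is a rational function, even though the primitive itself need not be.
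(Integrating a closed form between infinitesimally close maps is a familiar device in de~Rham and crystalline cohomology.)
Invariance is therefore the vanishing of finitely many rational functions, and these have bounded poles.
Invariant functions then come from the chain rule.

The one deep result we quote is the existence of smooth projective compactifications, which is needed only for Lemma~\ref{logforms}.
The method is tied to characteristic zero, and says nothing about the partial results in positive characteristic of~\cite[\S8]{bmt}.

\medskip
\noindent
{\em From now on all schemes, maps, derivations and differential forms are over $K$, and the index $\nu$ ranges over $\{1,2\}$.}

\bigskip
\section{Some preliminaries on logarithmic forms}

\noindent
We begin by listing the standard results to be used.

\begin{fact}
\label{facts}
\begin{itemize}
\item[(a)]
Every smooth affine variety is an open subset of a smooth projective variety~\cite{hironaka}.
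\item[(b)]
The cohomology groups of a coherent sheaf on a projective variety are finite-dimensional~\cite[III.5.2]{hartshorne}.
\item[(c)]
A dominant morphism of varieties is smooth on a nonempty open subset of its source~\cite[III.10.5]{hartshorne}.
\item[(d)]
If $N$ is a nilpotent ideal of a $K$-algebra $S$, and $S/N$ is smooth over $K$, then $S\to S/N$ has a $K$-algebra section~\cite[17.1.1 and 17.3.1]{ega}.
\item[(e)]
If $K\subseteq L\subseteq F$ are fields then every derivation $L\to F$ extends to $F$.
Equivalently, $F\otimes_L\Omega^1_L\to\Omega^1_F$ is injective~\cite[\S26]{matsumura}.
\end{itemize}
\end{fact}

If $p$ is a smooth closed point of a variety $X$, then $\widehat{\mathcal O}_{X,p}$ is a power series ring over~$K$.
Elements of its maximal ideal whose differentials are independent at $p$ can be completed to a system of formal coordinates.
Termwise integration shows that a closed $1$-form $\omega$ regular at $p$ is $dy$ for a unique $y$ in that maximal ideal.
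We call $y$ the {\em primitive of $\omega$ at $p$}.

\begin{definition}
Let $\mathcal H$ be a set of hypersurfaces on a smooth projective variety $X$.
We denote by $W(\mathcal H)$ the $K$-vector space of closed rational $1$-forms $\omega$ on $X$ with the following property: there are constants $(c_H:H\in\mathcal H)$, almost all zero, such that at each point $p$ of the scheme $X$,
\begin{equation}
\label{local}
\omega=\sum_Hc_H\frac{dh_H}{h_H}+\eta,
\end{equation}
where $h_H$ generates the ideal of $H$ in $\mathcal O_{X,p}$ and $\eta$ is regular at $p$.
\end{definition}

Note that the $c_H$ do not depend on $p$, and that $\eta$ is necessarily closed.

\begin{lemma}
\label{logforms}
If $\mathcal H$ is infinite then $W(\mathcal H)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
The members of $\mathcal H$ involve infinitely many prime divisors.
So for any $m$ we can choose $H_1,\dots,H_m\in\mathcal H$ linearly independent in $\Div(X)\otimes K$.
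Cover $X$ by finitely many affine open sets $X_k$ on which each $H_j$ has an equation $h_{jk}$.
For $c\in K^m$ set $\lambda_k:=\sum_jc_j\,dh_{jk}/h_{jk}$.
The differences $\lambda_k-\lambda_l$ are regular on $X_k\cap X_l$, and define a class in $H^1(X,\Omega_X^1)$ that depends linearly on $c$.
This class is zero exactly when there is a rational form $\omega$ with $\omega-\lambda_k$ regular on $X_k$ for all $k$.

Such an $\omega$ determines $c$, because it has a pole along every prime divisor occurring in $\sum c_jH_j$.
As $c$ varies, these forms therefore make up a space of dimension at least $m-\dim H^1(X,\Omega^1_X)$.
For each of them $d\omega=d(\omega-\lambda_k)$ is regular everywhere.
Hence
$$\dim W(\mathcal H)\ \geq\ m-\dim H^1(X,\Omega_X^1)-\dim H^0(X,\Omega_X^2).$$
Since $m$ was arbitrary, we are done by Fact~\ref{facts}(b).
\end{proof}

\bigskip
\section{The principal statement}

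\noindent
Here is the implication from~(1) to~(2), under hypotheses that will be arranged in the next section by shrinking and compactifying.

\begin{theorem}
\label{principal}
Assume that
\begin{itemize}
\item
$X$ is a smooth projective variety, and $U\subseteq X$ is an open set with regular functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega^1_U$,
\item
$V=\spec S$ and $S=B\oplus N$, where $N$ is the nilradical and the subalgebra $B$ is the coordinate ring of a smooth affine variety,
\item
$S$ and $\Omega^1_B$ are free $B$-modules of finite rank, and
\item
$\phi_1,\phi_2:V\to U$ are dominant morphisms.
\end{itemize}
If the set $\mathcal H$ of hypersurfaces $H$ on $X$ with $\phi_1^{-1}(H)=\phi_2^{-1}(H)$ is infinite, then $g\phi_1=g\phi_2$ for some $g\in K(X)\setminus K$.
\end{theorem}

\begin{proof}
Put $L:=K(X)$, $F:=\Frac(B)$ and $A:=S\otimes_BF$.
Then $A$ is the local ring of $V$ at its generic point.
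As $S$ is free over $B$, all the local rings $\mathcal O_{V,z}$ are subrings of $A$.
Write $a\mapsto\bar a$ for the projection of $A=F\oplus NA$ onto its subfield $F$.
Pulling back by $\phi_\nu$, and then projecting, we get homomorphisms
$$f_\nu:L\to A\qquad\text{and}\qquad\bar f_\nu:L\to F\subseteq A.$$
We seek $g\in L\setminus K$ with $f_1(g)=f_2(g)$.

If $p=\phi_\nu(z)$, then $f_\nu$ and $\bar f_\nu$ both restrict to local homomorphisms $\mathcal O_{X,p}\to\mathcal O_{V,z}$.
We keep the same names for their extensions to the completions, recalling that a noetherian local ring embeds in its completion.
We also write $\bar f_\nu:\Omega^1_L\to\Omega^1_F$ for the pullback of forms.

Let $\partial_1,\dots,\partial_n$ be the commuting derivations of $L$ dual to $dx_1,\dots,dx_n$.
Given a closed form $\omega=\sum w_i\,dx_i\in\Omega^1_L$ and a nonzero multi-index $\alpha\in\mathbb N^n$, set $w_\alpha:=\partial^{\alpha-e_i}w_i$, where $e_i$ is the $i$th unit vector and $i$ is any index with $\alpha_i>0$.
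Because $\omega$ is closed, the choice of $i$ does not matter.
Let $\xi_\nu$ be the $n$-tuple with entries $f_\nu(x_i)-\bar f_\nu(x_i)\in N$, and define
\begin{equation}
\label{T}
T_\nu(\omega):=\sum_{\alpha\neq0}\bar f_\nu(w_\alpha)\,\frac{\xi_\nu^\alpha}{\alpha!}\ \in A.
\end{equation}
Only finitely many $\xi_\nu^\alpha$ are nonzero.
The first claim says that $T_\nu(\omega)$ is the integral of $\omega$ from $\bar f_\nu$ to $f_\nu$.
Logarithms are defined by the usual series for $\log(1+t)$.

\begin{claim}
\label{taylor}
\begin{itemize}
\item[(i)]
Let $z\in V$ be a closed point, and let $\omega$ be a closed form regular at $p=\phi_\nu(z)$, with primitive $y$ there.
Then $T_\nu(\omega)\in\mathcal O_{V,z}$, and
$$f_\nu(y)=\bar f_\nu(y)+T_\nu(\omega)\quad\text{in }\widehat{\mathcal O}_{V,z}.$$
\item[(ii)]
For all $h\in L^\times$ we have $T_\nu(dh/h)=\log\big(f_\nu(h)/\bar f_\nu(h)\big)$.
\end{itemize}
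\end{claim}

\begin{proof}[Proof of Claim~\ref{taylor}]
In~(i), each $w_\alpha$ lies in $\mathcal O_{X,p}$, so $T_\nu(\omega)\in\mathcal O_{V,z}$.
Moreover $y$ is a power series in the $x_i-x_i(p)$, and $\partial^\alpha y=w_\alpha$.
Since $f_\nu(x)=\bar f_\nu(x)+\xi_\nu$, the identity is Taylor's formula.
For~(ii), use dominance to choose $z$ so that $h$ is a unit at $p=\phi_\nu(z)$, and apply~(i) with $y=\log(h/h(p))$.
\end{proof}

Let $W:=W(\mathcal H)$, and define $K$-linear maps $\theta:W\to\Omega^1_F$ and $\tau:W\to A$ by
$$\theta(\omega):=\bar f_1(\omega)-\bar f_2(\omega),\qquad\tau(\omega):=T_1(\omega)-T_2(\omega).$$

\begin{claim}
\label{regular}
$\theta(W)\subseteq\Omega^1_B$ and $\tau(W)\subseteq S$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{regular}]
Let $\omega\in W$ and let $z\in V$ be a closed point.
Write~(\ref{local}) at $\phi_\nu(z)$ as $\omega=\sum c_H\,dh_{\nu,H}/h_{\nu,H}+\eta_\nu$.
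By the definition of $\mathcal H$, the elements $f_1(h_{1,H})$ and $f_2(h_{2,H})$ generate the same ideal of $\mathcal O_{V,z}$.
They are invertible in $A$, so their ratio $u_H:=f_1(h_{1,H})/f_2(h_{2,H})$ is a unit of $\mathcal O_{V,z}$.
Using Claim~\ref{taylor}(ii) for the second line, we have
\begin{align*}
\theta(\omega)&=\sum_Hc_H\,d\bar u_H/\bar u_H+\bar f_1(\eta_1)-\bar f_2(\eta_2),\\
\tau(\omega)&=\sum_Hc_H\log(u_H/\bar u_H)+T_1(\eta_1)-T_2(\eta_2).
\end{align*}
Every term is regular at $z$: the logarithms are polynomials in the nilpotent elements $u_H/\bar u_H-1$, and Claim~\ref{taylor}(i) applies to $\eta_\nu$.
As $z$ was arbitrary, the claim follows.
\end{proof}

\begin{claim}
\label{finite}
$\theta(W)$ and $\tau(W)$ are finite-dimensional over $K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{finite}]
Let $Y$ be the normalisation of a projective closure of $\spec B$.
Call a subset of $F$ {\em bounded} if its elements have poles of bounded order along the finitely many prime divisors of $Y$ outside $\spec B$.
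A bounded subset of $B$ lies in $H^0(Y,\mathcal O_Y(E))$ for some Weil divisor $E$, and so spans a finite-dimensional space by Fact~\ref{facts}(b).
Fix $B$-bases of $\Omega^1_B$ and $S$.
By Claim~\ref{regular} the coordinates of $\theta(\omega)$ and $\tau(\omega)$ lie in $B$, so it is enough to show that they are bounded as $\omega$ ranges over~$W$.

We first check that, for any derivation $D$ of $F$,
\begin{itemize}
\item[(a)] $D$ takes bounded sets to bounded sets, and
\item[(b)] the set $\{\langle\bar f_\nu(\omega),D\rangle:\omega\in W\}$ is bounded.
\end{itemize}
Let $v$ be the valuation of a prime divisor of $Y$, with ring $\mathcal O_v$ and uniformiser $t$.
Since $\mathcal O_v$ is a localisation of some $K[b_1,\dots,b_k]$, we have $D(\mathcal O_v)\subseteq\sum\mathcal O_vDb_j$.
So there is $C$ with $v(Db)\geq-C$ for all $b\in\mathcal O_v$.
Writing $a\in F^\times$ as $t^eu$ with $u\in\mathcal O_v^\times$, we get
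$$v(Da/a)=v(e\,Dt/t+Du/u)\geq-C-1.$$
This gives~(a).
As $X$ is projective, there is a point $p\in X$ with $\bar f_\nu(\mathcal O_{X,p})\subseteq\mathcal O_v$.
By~(\ref{local}), each $\omega\in W$ is a $K$-linear combination of forms $dh/h$ with $h\in L^\times$ and forms $a\,db$ with $a,b\in\mathcal O_{X,p}$.
The two estimates yield $v\big(\langle\bar f_\nu(\omega),D\rangle\big)\geq-C-1$, which gives~(b).

Letting $D$ run through the basis dual to that of $\Omega^1_B$, we see from~(b) that the coordinates of $\theta(\omega)$ are bounded.
For $\tau$, fix $\nu$ and use Fact~\ref{facts}(e) to choose derivations $D_i$ of $F$ with $D_i\bar f_\nu=\bar f_\nu\partial_i$.
Then $\bar f_\nu(w_i)=\langle\bar f_\nu(\omega),D_i\rangle$ is bounded by~(b).
Applying the $D_j$ repeatedly, $\bar f_\nu(w_\alpha)$ is bounded for each $\alpha$ by~(a).
By~(\ref{T}), the coordinates of $T_\nu(\omega)$ are finite linear combinations of the $\bar f_\nu(w_\alpha)$ with coefficients independent of $\omega$.
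So they too are bounded.
\end{proof}

By Lemma~\ref{logforms} and Claim~\ref{finite}, the space $W_0:=\ker\theta\cap\ker\tau$ is infinite-dimensional over $K$.
But $\Omega^1_L$ has dimension $n$ over $L$.
Choose a maximal $L$-linearly independent family $\omega_1,\dots,\omega_r$ in $W_0$, and then $\omega_0\in W_0$ outside its $K$-span.
Thus
\begin{equation}
\label{relation}
\omega_0=g_1\omega_1+\dots+g_r\omega_r
\end{equation}
with $g_1,\dots,g_r\in L$ not all in $K$.
We finish by showing that $f_1(g_i)=f_2(g_i)$ for all~$i$.

By Fact~\ref{facts}(e), the $r$ forms $\bar f_1(\omega_i)=\bar f_2(\omega_i)$, $1\leq i\leq r$, are independent over~$F$.
Choose a closed point $z\in V$ at which they are regular and independent, and such that all the $\omega_i$ and $g_i$ are regular at both points $p_\nu:=\phi_\nu(z)$.
Then $\omega_1,\dots,\omega_r$ are independent at $p_\nu$ as well.
For $0\leq i\leq r$, let $y_{\nu,i}$ be the primitive of $\omega_i$ at $p_\nu$.
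The tuple $y_\nu:=(y_{\nu,1},\dots,y_{\nu,r})$ extends to a system of formal coordinates at $p_\nu$.
By~(\ref{relation}), the partial derivatives of $y_{\nu,0}$ in these coordinates are $g_1,\dots,g_r,0,\dots,0$.
So there is $\Phi_\nu\in K[[t_1,\dots,t_r]]$ with
\begin{equation}
\label{Phi}
y_{\nu,0}=\Phi_\nu(y_\nu)\qquad\text{and}\qquad g_i=\frac{\partial\Phi_\nu}{\partial t_i}(y_\nu)\quad\text{in }\widehat{\mathcal O}_{X,p_\nu}.
\end{equation}

Since $\theta(\omega_i)=0$, the elements $\bar f_1(y_{1,i})$ and $\bar f_2(y_{2,i})$ of the power series ring $\widehat{\mathcal O}_{V_{\red},z}$ have the same differential.
Both vanish at $z$, so they are equal; call this element $s_i$.
Applying $\bar f_\nu$ to~(\ref{Phi}) gives
$$\Phi_1(s_1,\dots,s_r)=s_0=\Phi_2(s_1,\dots,s_r).$$
By the choice of $z$, the elements $s_1,\dots,s_r$ are part of a system of formal coordinates.
Hence $\Phi_1=\Phi_2=:\Phi$.

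Since also $\tau(\omega_i)=0$, Claim~\ref{taylor}(i) gives
$$f_1(y_{1,i})=s_i+T_1(\omega_i)=s_i+T_2(\omega_i)=f_2(y_{2,i})$$
in $\widehat{\mathcal O}_{V,z}$.
Applying $f_\nu$ to~(\ref{Phi}), we conclude that
$$f_1(g_i)=\frac{\partial\Phi}{\partial t_i}\big(f_1(y_1)\big)=\frac{\partial\Phi}{\partial t_i}\big(f_2(y_2)\big)=f_2(g_i)$$
in $\widehat{\mathcal O}_{V,z}$, and hence in $\mathcal O_{V,z}\subseteq A$.
\end{proof}

\begin{remark}
Each of the two classical cases sees only one of the maps $\theta$ and $\tau$.
For a vector field $\delta$ we have $\theta=0$ and $\tau(\omega)=\langle\omega,\delta\rangle\epsilon$.
For a rational self-map we have $\tau=0$, and $\theta(\omega)$ is the pullback of $\omega$ minus $\omega$.
\end{remark}

\bigskip
\section{Proof of the main theorem}
\label{section-main}

\noindent
We now prove that conditions~(1) and~(2) of Theorem~\ref{main} are equivalent.
Observe first that a nonempty open subset of a variety misses only finitely many prime divisors.
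An infinite set of hypersurfaces therefore still cuts out infinitely many hypersurfaces on it.
In particular, (1) persists when $U$ and $V$ are replaced by smaller nonempty open sets, as long as both maps still take $V$ into $U$.

\begin{proof}[Proof that (1) implies (2)]
Shrink $U$ so that it is smooth and affine and $\Omega^1_U$ has a basis $dx_1,\dots,dx_n$.
Shrink $V$ so that both maps take it into $U$, and so that $V=\spec S$ with $B:=S/N$ smooth, where $N$ is the nilradical.
As $Z$ is irreducible, $B$ is a domain.
By Fact~\ref{facts}(d) we may view $B$ as a subalgebra, with $S=B\oplus N$.
Each $N^k/N^{k+1}$ is a finitely generated $B$-module, and hence so is $S$.
After inverting one nonzero element of $B$, both $S$ and $\Omega^1_B$ are free.

Condition~(2) is unchanged if we replace $X$ by another variety containing $U$ as an open subset.
So by Fact~\ref{facts}(a) we may take $X$ smooth and projective.
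The closures in $X$ of the hypersurfaces in~(1) show that Theorem~\ref{principal} applies.
\end{proof}

\begin{proof}[Proof that (2) implies (1)]
By Fact~\ref{facts}(c) there is a nonempty open $U\subseteq X$ on which $g$ is a smooth morphism to $\mathbb A^1$.
Choose a nonempty open $V\subseteq Z$ on which $\phi_1,\phi_2$ are morphisms to $U$ with $g\phi_1^V=g\phi_2^V$.
For all but finitely many $c\in K$ the fibre $g^{-1}(c)\subseteq U$ is a nonempty reduced hypersurface.
Its inverse image under $\phi_\nu^V$ is defined by $g\phi_\nu^V-c$, which does not depend on $\nu$.
\end{proof}

\bigskip
\section{The reduced case}

\noindent
It remains to treat condition~(3), so let $Z$ be reduced.
Given a nonempty open $U\subseteq X$, Fact~\ref{facts}(c) shows that $\phi_1^V,\phi_2^V:V\to U$ are smooth morphisms for every sufficiently small nonempty open $V\subseteq Z$.
For such $V$, and every hypersurface $H$ on $X$, we have an equality of schemes
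\begin{equation}
\label{transform}
(\phi_\nu^V)^{-1}(H\cap U)=\phi_\nu^*H\cap V.
\end{equation}
Indeed, the left side is smooth over $H\cap U$.
It is therefore reduced, and by flatness each of its components dominates a component of $H$.

\begin{proof}[Proof that (3) implies (1)]
Apply~(\ref{transform}) with $U=X$.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
Take $U$ and $V$ as in the proof that~(2) implies~(1), with $V$ small enough for~(\ref{transform}).
Let $H_c$ be the closure in $X$ of the fibre $g^{-1}(c)\subseteq U$.
By~(\ref{transform}), $\phi_1^*H_c$ and $\phi_2^*H_c$ agree on $V$.
So they are equal unless some $\phi_\nu^*H_c$ has a component $\Gamma$ contained in $Z\setminus V$.

The generic point of such a $\Gamma$ is sent into $U$ by $\phi_\nu$, and near that point $\Gamma$ is the zero set of the regular function $g\phi_\nu-c$.
Thus $\Gamma$ has codimension one, and is one of the finitely many components of $Z\setminus V$.
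Since $\Gamma$ and $\nu$ determine $c$, only finitely many $c$ are excluded.
The remaining $H_c$ witness~(3).
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
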